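# A Dichotomy for Approximating Minimization Diagrams of Polynomials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Har-Peled and Kumar asked for which classes of functions the lower envelope can be $(1+\varepsilon)$-approximated with near-linear space and fast queries. The known answers are sufficient conditions, such as bounded growth or fatness. We give a necessary and sufficient condition for every semialgebraic family of polynomials in fixed dimension, on inputs of polynomial precision. If no limit of the family contains a *curved configuration*, a generalization of point–line incidence, then a deterministic dynamic data structure achieves near-linear space and polylogarithmic query time. Otherwise, every search tree needs polynomial overhead, even for a polynomial approximation factor. Nothing lies in between, and it is decidable which case holds. The dichotomy extends to convex distance functions that need not be fat.

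## 1. Introduction

Let $f(x,a)$ be the "distance" from a query $x\in\mathbb R^d$ to a site with parameters $a$. The parameters may encode a center, a weight, a shape, or an entire polynomial. Given $n$ sites, their *minimization diagram* is the function $\min_i |f(x,a_i)|$. An *approximate nearest neighbor* (ANN) query asks for a site that nearly attains this minimum.

**Approximate nearest neighbor.** For the Euclidean distance, approximate Voronoi diagrams give near-linear space and logarithmic query time [Har01, AMM09, AFM17]. Related bounds hold in doubling metrics [AMVX26].

**Generalized distance functions.** Har-Peled and Kumar [HK13] dropped the triangle inequality and let every site have its own function. They require that sublevel sets grow in all directions at a rate proportional to their diameter, and that clusters of functions have small sketches. The bounds were later sharpened for fat smooth scaling distances and admissible Bregman divergences [AAFM19], and for multiplicative weights [GSW24]. All these results concern fat sublevel sets.

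**When fast search is impossible.** Approximating the distance to lines in the plane solves Hopcroft's problem of detecting a point–line incidence. In a restricted model this takes $\Omega(n^{4/3})$ time [Eri96]. The structure of [AM21] for segments uses roughly quadratic space.

**Where is the boundary?** The central question of [HK13] is which classes of functions allow fast ANN search. That paper reads the example of segments as evidence that fatness is needed, and it closes by asking about polynomials. We know of no earlier necessary and sufficient condition.

### 1.1. Our results

We answer the question for all semialgebraic families of polynomials. We call each family *tame* or *wild* according to a geometric condition (Definition 2.3), and prove the following for inputs of polynomial precision.

(A) **Tame families are easy.** They admit $(1+\varepsilon)$-ANN search with $n\operatorname{polylog} n$ space and polylogarithmic query and update time.

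(B) **Wild families are hard.** Every search tree for them has an overhead of $n^{\Omega(1)}$, even with approximation factor $n^{100}$.

(C) **The condition is decidable.** We also work it out for radial polynomials and for ellipses in the plane. Fatness is not necessary.

The results have two limitations. The upper bound is polylogarithmic in the precision of the input, so for fat families the earlier structures are better. The lower bound is unconditional, but it holds for search trees (Definition 2.1), not in the cell-probe model.

**Related ideas.** The split between linear and nonlinear behavior resembles the o-minimal trichotomy [PS98] and its use for Zarankiewicz's problem [BCSTT21]. Dichotomies for kernel computations in high dimension appear in [ACSS20]. Lemma 5.1 is the principle that curvature implies $L^p$-improving estimates [CNSW99, TW03, Sto11], and we prove it by Christ's method of refinements [Chr98]. Deriving ANN lower bounds from expansion follows [PTW10, ALRW17]. Hierarchies of ellipsoids were used for ANN search in [AFM17]. Our main new tool is Lemma 4.1.

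**Paper organization.** Section 2 defines the condition, and Section 3 states the results. Section 4 builds the data structure, and Section 5 proves the lower bound. Section 6 gives applications, and Section 7 concludes.

## 2. Preliminaries

### 2.1. Informal description of the technique

Write $f$ as an inner product $\langle u,v\rangle$, where $u$ depends on the query and $v$ on the site. Suppose both vectors lie in the unit ball, and we seek a site with $|\langle u,v\rangle|\le\theta$, where $\theta$ is tiny.

Imagine that the query and such a site could independently name almost the same subspace $W$, with $u$ very close to $W$ and $v$ very close to $W^\perp$. We could then hash on $W$ and stretch space inside each bucket. This replaces $\theta$ by $\theta^{1-\Omega(1)}$, so $O(\log\log(1/\theta))$ rounds suffice. If each party names only $O(1)$ candidates per round, the total overhead is polylogarithmic.

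There are two challenges.

(A) The agreement must work uniformly after arbitrary stretching. We use logical compactness to reduce this to a single pair $(u,v)$ over a non-Archimedean field. There, the right $W$ is spanned by derivatives of $u$.

(B) If this $W$ is not orthogonal to $v$, we need a hard instance. The same derivatives give vector fields whose flows produce an expanding incidence graph.

### 2.2. Notations and basic definitions

A *family* consists of semialgebraic sets $\mathcal X\subseteq\mathbb R^d$ of queries and $\mathcal S\subseteq\mathbb R^k$ of sites, and a polynomial $f(x,a)$, all defined over $\mathbb Q$. Constants may depend on the family. Any semialgebraic set of bounded-degree polynomials is covered, by letting $a$ be the coefficient vector.

An instance has *precision* $\Phi\ge4$ if its sites and queries have norm at most $\Phi$. A *$\gamma$-ANN* of $x$ is an input site $a$ with
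$$|f(x,a)|\le\gamma\cdot\max\Bigl(1/\Phi,\ \min_i|f(x,a_i)|\Bigr).$$
If $f$ takes integer values on the input and $\gamma\le2$, the term $1/\Phi$ has no effect. We work in a real RAM that evaluates any fixed semialgebraic function in constant time.

Let $u(x)\in\mathbb R^m$ be the vector of monomials in $x$ up to the degree of $f$. Let $v(a)$ be the coefficient vector of $f(\cdot,a)$. Then $f(x,a)=\langle u(x),v(a)\rangle$. Put $U=u(\mathcal X)$ and $V=v(\mathcal S)$.

A *rescaling* is a pair $(g,h)$ of invertible matrices with $h^{\mathsf T}g=\lambda I$ for some $\lambda>0$. It multiplies all inner products by $\lambda$.

**Definition 2.1.** A *search tree scheme*, for given $n$ and $\Phi$, fixes a collection of at most $2^b$ subsets of $\mathcal X$, called *regions*. For each instance it builds a rooted binary tree, in any way whatsoever.

- Each node carries a region contained in that of its parent, and each leaf carries an input site.
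- A query *visits* the nodes whose regions contain it. It is answered by the best site at a visited leaf.

The *space* $S$ is the number of leaves. The *time* $T$ is the largest number of nodes visited by a query.

Thus the decision to enter a node may be an arbitrary function of the query and of $b$ bits stored on the path to that node. The tree may depend on the data and may replicate sites. Quadtrees, range trees, partition trees and hashing schemes have this form when the search radius is given.

### 2.3. The condition on the functions

**Definition 2.2.** A *curved configuration* consists of an open box $\Omega\subseteq\mathbb R^D$, maps $\alpha,\beta:\Omega\to\mathbb R^m$, and vector fields $X_1,\dots,X_r$ on $\Omega$. All are semialgebraic and analytic, and they satisfy:

(P1) $\langle\alpha(e),\beta(e)\rangle=0$ for all $e\in\Omega$.

(P2) For each $j$, either $X_j\alpha\equiv0$ or $X_j\beta\equiv0$.

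(P3) $\langle X_{j_1}\cdots X_{j_s}\alpha,\ \beta\rangle\not\equiv0$ for some sequence $j_1,\dots,j_s$.

Think of $e$ as an incident pair of a query and a site. Each vector field moves one member of the pair while holding the other fixed.

**Definition 2.3.** The family is *wild* if there is a curved configuration with the following property. For every $\theta>0$, some rescaling $(g,h)$ satisfies
$$\operatorname{dist}(\alpha(e),gU)+\operatorname{dist}(\beta(e),hV)\le\theta\qquad\text{for all }e\in\Omega .$$
Otherwise the family is *tame*.

**Example 2.4.** For points and lines, let $e=(x,\xi,\zeta)$, $\alpha=(x,\ \xi x+\zeta,\ 1)$ and $\beta=(\xi,-1,\zeta)$. The field $X_1=\partial_\xi-x\partial_\zeta$ kills $\alpha$, and $X_2=\partial_x$ kills $\beta$. Also $\langle X_1X_2\alpha,\beta\rangle=-1$. So Hopcroft's problem gives a curved configuration.

**Observation 2.5.** *Suppose the $X_j$ and their iterated brackets span $\mathbb R^D$ at some point, and $\langle\alpha(e'),\beta(e)\rangle\not\equiv0$ on $\Omega\times\Omega$. Then (P3) holds.*

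Indeed, near that point every partial derivative of $\alpha$ is a combination of the vectors $X_{j_1}\cdots X_{j_s}\alpha$. If (P3) failed, then $\langle\alpha(\cdot),\beta(e)\rangle$ would have zero Taylor series at $e$, for all $e$ in an open set.

### 2.4. Standard facts

We use basic semialgebraic geometry freely [BCR98]. In particular:

- First-order sentences over $\mathbb Q$ are decidable, and have the same truth value in all real closed fields.
- A semialgebraic function is analytic on a dense open set. A univariate one is polynomially bounded near $0$.
- Every element of the real closure of $F(z)$ is the value at $z$ of a function that is semialgebraic over $F$.

We also need four further facts.

(F1) Let $O$ be a convex subring of a real closed field. Then $O$ is a valuation ring. Every maximal subfield of $O$ is real closed and maps isomorphically onto the residue field [DL95]. We call it a *field of representatives*.

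(F2) Given analytic vector fields, every point lies on a connected analytic submanifold whose tangent spaces are spanned by the fields and their iterated brackets [Nag66].

(F3) Suppose analytic fields $X_j$ and their brackets span $\mathbb R^D$ at $e$. Then for some $j_1,\dots,j_D$, the map $t\mapsto \exp(t_DX_{j_D})\cdots\exp(t_1X_{j_1})\,e$ has a Jacobian that is not identically zero near $t=0$ [Kre74].

(F4) Let $J(e,t)$ be analytic near $Z\times B$, where $Z$ is compact and $B$ is a closed box. Suppose $J(e,\cdot)\not\equiv0$ for every $e\in Z$. Then $\operatorname{vol}\{t\in B:|J(e,t)|\le\tau\}\le K\tau^c$, for constants $K,c>0$ independent of $e$ and $\tau$. This follows from Weierstrass preparation and compactness.

## 3. Summary of results

**Theorem 3.1.** *For every tame family there is a constant $\kappa$ such that, for $1/\Phi\le\varepsilon\le1$, a deterministic data structure answers $(1+\varepsilon)$-ANN queries on $n$ sites of precision $\Phi$, with the following properties.*

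*(A) The space is $O(n\log^\kappa\Phi)$.*

*(B) The query time is $O(\varepsilon^{-m}\log^\kappa\Phi)$.*

*(C) A site can be inserted or deleted in $O(\log^\kappa\Phi)$ time.*

*For fixed $\varepsilon$, it is a search tree scheme in which $S/n$, $T$ and $b$ are $\log^{O(1)}\Phi$.*

**Theorem 3.2.** *For every wild family there is a constant $c_0>0$ with the following property. For every $A\ge1$ and all large $n$, there is a precision $\Phi=n^{O_A(1)}$ at which every search tree scheme for $n^A$-ANN queries has*
$$\max(S/n,\ T,\ b)\ \ge\ n^{c_0}.$$
*This holds even if the search radius is known in advance, and the sites and queries come from known sets of size $n^{O_A(1)}$.*

**Corollary 3.3.** *The following are equivalent, and it is decidable whether they hold.*

*(A) The family is tame.*

*(B) For each fixed $\varepsilon>0$ and every polynomial precision, there are $(1+\varepsilon)$-ANN schemes with $S/n,T,b=\log^{O(1)}n$.*

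*(C) For some $A$ and every polynomial precision, there are $n^A$-ANN schemes with $S/n,T,b=n^{o(1)}$.*

So even a very crude scheme can be upgraded to an accurate one with polylogarithmic overhead.

### 3.1. Distance functions to which the dichotomy applies

**Theorem 3.4 (convex functions).** *Let $\mathcal X=\mathbb R^d$. Suppose each site $a$ has a convex function $\varphi_a$, computable in constant time, that is within a constant factor of $|f(\cdot,a)|^{1/p}$ for a fixed $p>0$.*

- *If the family $f$ is tame, then $(1+\varepsilon)$-ANN queries for the $\varphi_a$ take $O(\log^\kappa\Phi)$ time with $O(n\varepsilon^{-d}\log^\kappa\Phi)$ space.*
- *If it is wild, then Theorem 3.2 holds for the $\varphi_a$.*

By John's theorem, this covers scaling distances of symmetric convex bodies from any semialgebraic family, with or without weights and additive offsets. It also covers furthest-neighbor distances, since the furthest distance from $x$ to a set is within a constant factor of $\|x-o\|+\rho$, where $o$ and $\rho$ are the center and radius of its smallest enclosing ball.

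The next result answers the closing question of [HK13], in the form of ANN search, for polynomials in the squared distance.

**Theorem 3.5 (radial polynomials).** *Let $d\ge2$. Let $\mathcal P$ be a semialgebraic set of bounded-degree polynomials $\phi(s)=\sum_i\phi_is^i$ that are positive on $[0,\infty)$. The functions $\phi(\|x-o\|^2)$, with $\phi\in\mathcal P$ and $o\in\mathbb R^d$, form a tame family if and only if*
$$\inf_{\phi\in\mathcal P,\ s\ge0}\ \frac{\phi(s)}{\sum_i|\phi_i|s^i}>0 .$$

**Theorem 3.6 (ellipses).** *Let $\mathcal E$ be a semialgebraic set of positive definite quadratic forms on $\mathbb R^2$, closed under positive scalars. The functions $q(x-o)$, with $q\in\mathcal E$ and $o\in\mathbb R^2$, form a tame family if and only if the following holds. There are finitely many directions and a constant $K$ such that, for each $q\in\mathcal E$ of aspect ratio $\rho$, the long axis of $q$ is within angle $K/\rho$ of one of these directions.*

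For example, ellipses of aspect ratio $\rho$ and slope $1/\rho$ are tame, while those of slope $1/\sqrt\rho$ are wild.

## 4. Constructing the data structure

### 4.1. Building block: agreeing on a subspace

**Lemma 4.1.** *For a tame family there are an integer $C\ge1$ and finitely many pairs $(F_j,G_j)$ of semialgebraic maps, defined over $\mathbb Q$ and taking values in the orthogonal projection matrices, with the following property.*

*Let $(g,h)$ be a rescaling and let $0<\eta\le1/2$. Let $u\in gU$ and $v\in hV$ have norm at most $1$ and satisfy $|\langle u,v\rangle|\le\eta^C$. Then for some $j$, the matrices $F=F_j(g,h,\eta,u)$ and $G=G_j(g,h,\eta,v)$ satisfy*
$$\|F-G\|\le\eta,\qquad\|u-Fu\|\le\eta,\qquad\|Gv\|\le\eta.\tag{4.1}$$

*Proof.* Suppose not. We show that the family is wild.

**Step 1: one counterexample to all choices.** Every choice of $C$ and of finitely many pairs has a real counterexample. By the compactness theorem of first-order logic, some real closed field $E$ contains a tuple $(g,h,\eta,u,v)$ that meets the hypotheses for *every* $C$ and violates (4.1) for *every* pair of maps. We may take $E$ to be the real closure of $\mathbb Q(g,h,\eta,u,v)$.

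Let $E_0,E_1,E_2\subseteq E$ be the real closures of $\mathbb Q(g,h,\eta)$, $E_0(u)$ and $E_0(v)$. Put
$$O=\{z:|z|\le\eta^{-C}\text{ for some }C\},\qquad \mathfrak m=\{z:|z|\le\eta^{C}\text{ for all }C\}.$$
Then $O$ is a convex subring with maximal ideal $\mathfrak m$. Let $k$ and $k_0,k_1,k_2\subseteq k$ be the residue fields of $E$ and $E_0,E_1,E_2$. The residues $\bar u\in k_1^m$ and $\bar v\in k_2^m$ satisfy $\langle\bar u,\bar v\rangle=0$.

**Step 2: the candidate subspace.** Call a derivation of $k$ *one-sided* if it vanishes on $k_1$ or on $k_2$. Let $W\subseteq k^m$ be the $k$-span of all vectors $\delta_1\cdots\delta_s\bar u$, where $s\ge0$ and the $\delta_i$ are one-sided and act entrywise. By the Leibniz rule, $\delta W\subseteq W$ for every one-sided $\delta$.

Let $w$ be a vector of the reduced row echelon basis of $W$. Then $\delta w$ lies in $W$ and vanishes in all pivot columns, so $\delta w=0$. In characteristic zero, an element killed by all derivations vanishing on $k_i$ is algebraic over $k_i$. It therefore lies in $k_i$, which is real closed. Hence the orthogonal projection $P$ onto $W$ has all its entries in $k_1\cap k_2$.

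Suppose $P\bar v=0$. Using fields of representatives of $E_1$ and $E_2$, lift $P$ to projections $F$ over $E_1$ and $G$ over $E_2$. The entries of $F-G$, $u-Fu$ and $Gv$ lie in $\mathfrak m$, so (4.1) holds. But $F$ is the value of a semialgebraic map at $(g,h,\eta,u)$, and $G$ is the value of one at $(g,h,\eta,v)$. Redefine these maps to be $0$ wherever they are not projections. The resulting pair contradicts Step 1.

So $P\bar v\neq0$, and there are one-sided derivations with
$$\langle\delta_1\cdots\delta_s\bar u,\ \bar v\rangle\ne0.\tag{4.2}$$

**Step 3: a configuration over $k_0$.** Choose a field of representatives of $E_0$ and extend it to one of $E$. From now on, identify $k_0\subseteq k$ with these subfields of $E$.

Let $e=(e_1,\dots,e_D)$ be a transcendence basis of $k$ over $k_0$. There are maps $\alpha,\beta,X_1,\dots,X_s$, semialgebraic over $k_0$, such that
$$\alpha(e)=\bar u,\qquad\beta(e)=\bar v,\qquad X_j(e)=(\delta_je_1,\dots,\delta_je_D).$$
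Every function $\psi$ that is semialgebraic over $k_0$ is smooth near $e$, because $e$ lies on no hypersurface defined over $k_0$. Differentiating a minimal polynomial gives $\delta_j(\psi(e))=(X_j\psi)(e)$. So the equations in (P1) and (P2) hold at $e$. By (4.2), the inner product in (P3) is nonzero at $e$.

Next consider the function
$$\Delta(z)=\operatorname{dist}(\alpha(z),gU)+\operatorname{dist}(\beta(z),hV),$$
which is semialgebraic over $E_0$. We have $\Delta(e)\le\|\bar u-u\|+\|\bar v-v\|\in\mathfrak m$. By Lemma A.1(B), $\Delta(e)\le\theta$ for some $\theta\in E_0\cap\mathfrak m$.

Consider the points $z$ at which all of the following hold:

- the maps are $C^{s+1}$ near $z$;
- the equations of (P1) and (P2) hold;
- the inner product in (P3) is nonzero;
- $\Delta(z)\le\theta$.

These points form a set that is semialgebraic over $E_0$ and contains $e$. By Lemma A.1(A), this set contains a box $\Omega$ with corners in $k_0$.

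**Step 4: back to the reals.** Let $y$ be the tuple of parameters from $k_0$ that define $\Omega,\alpha,\beta$ and the $X_j$. Put
$$\omega(y)=\inf_{(g',h')}\ \sup_{z\in\Omega}\ \bigl[\operatorname{dist}(\alpha(z),g'U)+\operatorname{dist}(\beta(z),h'V)\bigr],$$
where the infimum is over all rescalings. This is a semialgebraic function of $y$, defined over $\mathbb Q$, so $\omega(y)\in k_0$. On the other hand $0\le\omega(y)\le\theta\in\mathfrak m$. Since $k_0\cap\mathfrak m=\{0\}$, we get $\omega(y)=0$.

Thus the following first-order sentence holds in $E$: there is a $y$ with $\omega(y)=0$ for which the given formulas define $C^{s+1}$ maps on a box, satisfying (P1) and (P2), with the inner product in (P3) nowhere zero. The sentence therefore holds in $\mathbb R$. Shrinking the box makes all the maps analytic. So the family is wild. ∎

### 4.2. The search procedure

Let $R=\Phi^{O(1)}$ be a power of two that bounds the norms of all the vectors $u(x)$ and $v(a)$. Put $\theta_0=36^{-2C}$.

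Fix a radius $t$. We build a tree whose nodes carry rescalings $(g,h)$. At a node with $h^{\mathsf T}g=\lambda I$, put $\theta=\lambda t$. We maintain the invariant
$$\|g\,u(x)\|\le1\text{ for every visiting query},\qquad\|h\,v(a)\|\le1\text{ for every stored site}.\tag{4.3}$$
The root has $g=h=I/R$. A node is *terminal* if $\theta\ge\theta_0$.

At any other node, let $\eta$ be the power of two in $[\theta^{1/C},2\theta^{1/C})$. The children are keyed by symmetric matrices $P$ whose entries are multiples of $\eta/m$. With $H=P+4\eta I$, the child with key $P$ carries
$$g'=\tfrac13H^{-1}g,\qquad h'=\tfrac1{6\eta}Hh.$$
Only children that receive a site are created.

(A) **Routing a site.** Let $v=h\,v(a)$. For each $j$, compute $G=G_j(g,h,\eta,v)$. If $\|Gv\|\le\eta$, round $G$ to a key $P$ with $\|P-G\|\le\eta$, and send the site to that child.

(B) **Routing a query.** Let $u=g\,u(x)$. For each $j$, compute $F=F_j(g,h,\eta,u)$. If $\|u-Fu\|\le\eta$, visit all children whose keys satisfy $\|P-F\|\le2\eta$.

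**Lemma 4.2.** *The invariant (4.3) holds. Each site and each query reaches $\log^{O(1)}(R^2/t+4)$ nodes. If $|f(x,a)|\le t$, then $x$ and $a$ reach a common terminal node.*

*Proof.* For a site, $\|Hv\|\le\|Gv\|+\|P-G\|+4\eta\le6\eta$. Also $H\succeq3\eta I$, so $H$ is invertible. As $H$ is symmetric, $(g',h')$ is a rescaling, with $\lambda'=\lambda/(18\eta)$.

For a query, put $H_0=F+4\eta I$. Then $\|H_0^{-1}\|\le1/(4\eta)$ and $\|H-H_0\|\le2\eta$. Hence
$$\|H^{-1}u\|\le2\|H_0^{-1}u\|\le2\Bigl(\|Fu\|+\frac{\|u-Fu\|}{4\eta}\Bigr)\le3 .$$
This proves (4.3).

At a nonterminal node $\theta<36^{-2C}$, so
$$\theta'=\frac{\theta}{18\eta}\ge\frac{\theta^{1-1/C}}{36}\ge\theta^{1-1/(2C)}.$$
The depth is therefore $O(1+\log\log(R^2/t+4))$. A site or a query proceeds to $O(1)$ children of each node, which gives the second claim.

Finally, suppose $|f(x,a)|\le t$, and both $x$ and $a$ reach a nonterminal node. There $|\langle u,v\rangle|\le\theta\le\eta^C$, so (4.1) holds for some $j$. The site goes to a child with $\|P-G\|\le\eta$. Then $\|P-F\|\le2\eta$, so the query visits that child too. ∎

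### 4.3. The result

*Proof of Theorem 3.1.* Build the tree for each of the $O(\log\Phi)$ powers of two $t\in[1/\Phi,2R^2]$. At a terminal node, group the sites according to the cell containing $h\,v(a)$ in a grid whose cells have diameter $\varepsilon\theta_0/2$. There are $O(\varepsilon^{-m})$ groups. A query searches all the trees, examines one site from every group of every terminal node it reaches, and returns the best site seen.

Let $a$ be a nearest site, and put $\ell=\max(1/\Phi,|f(x,a)|)$. Choose $t$ with $\ell\le t\le2\ell$. By Lemma 4.2, the query reaches a terminal node storing $a$, and it examines a site $a'$ from the group of $a$. By (4.3),
$$|f(x,a')-f(x,a)|\le\frac{\varepsilon\theta_0}{2\lambda}\le\frac{\varepsilon t}{2}\le\varepsilon\ell .$$
So $a'$ is a $(1+\varepsilon)$-ANN.

All keys have $O(\log\Phi)$ bits, and we store them in binary tries. The route of a site does not depend on the other sites, so an update simply retraces it. The bounds now follow from Lemma 4.2.

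The set of queries reaching a trie node is determined by $t$ and by the key bits on the path to that node. So, keeping one site per group, the structure is a search tree scheme with the stated parameters. ∎

## 5. The lower bound

### 5.1. Curvature gives expansion

**Lemma 5.1.** *Let $(\alpha,\beta)$ be a curved configuration. There are a random point $e$ confined to a closed box $\Omega_0\subset\Omega$, an event $\mathcal G$ of positive probability, and constants $K\ge1$ and $0<c\le1$, such that the following hold.*

*(A) If $e'$ is an independent copy of $e$, then $\Pr[\,|\langle\alpha(e),\beta(e')\rangle|\le\tau\,]\le K\tau^c$ for all $\tau>0$.*

*(B) For all Borel sets $B,B'\subseteq\mathbb R^m$,*
$$\Pr[\mathcal G,\ \alpha(e)\in B,\ \beta(e)\in B']\le K\bigl(\Pr[\alpha(e)\in B]+\Pr[\beta(e)\in B']\bigr)^{1+c}.$$

*Proof.* Let $\Sigma$ be the manifold given by (F2) through a point where the inner product in (P3) is nonzero. The fields $X_j$ are tangent to $\Sigma$. So $\langle\alpha(e),\beta(e')\rangle$ cannot vanish identically on $\Sigma\times\Sigma$, since differentiating in $e$ would contradict (P3). By (P1), $N=\dim\Sigma$ is positive.

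Discard the fields that vanish identically on $\Sigma$. Take analytic coordinates on $\Sigma$ centered at a point where the remaining fields are all nonzero. Let $e$ be uniform in a small closed coordinate box $\Gamma$ around this point. Then (A) follows from (F4).

Take $j_1,\dots,j_N$ from (F3), and put $\Psi_z(t)=\exp(t_NX_{j_N})\cdots\exp(t_1X_{j_1})\,z$. Choose a small $\delta>0$, and then a much smaller closed box $\Gamma'$ around the center, such that:

- up to $N$ flows of duration at most $\delta$, starting in $\Gamma'$, stay in $\Gamma$;
- two points of $\Gamma'$ on the same local integral curve are joined by a flow of duration at most $\delta$;
- the Jacobian of $\Psi_z$ is not identically zero for any $z\in\Gamma'$.

Let $\mathcal G$ be the event $e\in\Gamma'$, and put $Y=\{z\in\Gamma':\alpha(z)\in B,\ \beta(z)\in B'\}$. We may assume that its volume $|Y|$ is positive.

Let $\pi_j$ be the local projection along the integral curves of $X_j$, and let $w=\max_j|\pi_jY|$. By (P2), flowing $Y$ along $X_j$ for time at most $\delta$ keeps it inside $\alpha^{-1}(B)$ or inside $\beta^{-1}(B')$. Hence
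$$w\lesssim\Pr[\alpha(e)\in B]+\Pr[\beta(e)\in B'] .$$
It remains to prove $|Y|\lesssim w^{1+c}$. Put $\sigma=|Y|/w$, which is $O(1)$.

Set $Y_N=Y$. For $i=N,\dots,1$, obtain $Y_{i-1}$ from $Y_i$ by deleting the fibers of $\pi_{j_i}$ that meet $Y_i$ in length less than a small constant times $|Y_i|/w$. By Fubini's theorem, $|Y_{i-1}|\ge|Y_i|/2$. From each point of $Y_{i-1}$, the flow of $X_{j_i}$ lies in $Y_i$ for a set of times of measure $\gtrsim\sigma$.

Fix $z\in Y_0$. It follows that $\Psi_z$ maps some set $\Theta\subseteq[-\delta,\delta]^N$ of volume $\gtrsim\sigma^N$ into $Y$.

By (F4), the Jacobian is $\gtrsim\sigma^{K_1}$ in absolute value on at least half of $\Theta$, for a constant $K_1$. The second derivatives of $\Psi_z$ are bounded. So, on any cube that contains such a point and whose side is a small constant times $\sigma^{K_1}$, the map $\Psi_z$ is injective with Jacobian $\gtrsim\sigma^{K_1}$. One of these cubes contains a part of $\Theta$ of volume $\gtrsim\sigma^{N+NK_1}$.

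Therefore $|Y|\gtrsim\sigma^{K_2}=(|Y|/w)^{K_2}$ for a constant $K_2\ge2$. Rearranging gives $|Y|\lesssim w^{1+1/(K_2-1)}$. ∎

### 5.2. The hard instances

Fix a wild family, its curved configuration, and the objects of Lemma 5.1. Put $\tau=n^{-2/c}$ and $\theta=\tau n^{-A-1}$.

There is a rescaling $(g,h)$ such that, for each $z\in\Omega_0$, the vectors $\alpha(z)$ and $\beta(z)$ are within $2\theta$ of some $g\,u(x)$ and $h\,v(a)$, respectively. As $\Omega_0$ is compact, one finite bound on $\lambda^{\pm1},\|x\|,\|a\|$ works for all $z$. The infimum of such bounds is a semialgebraic function of $\theta$. So we may take the bound to be $\theta^{-O(1)}$.

Cover $\mathbb R^m$ by grid cells of diameter $\theta$. Fix one such query for each cell meeting $\alpha(\Omega_0)$, and one such site for each cell meeting $\beta(\Omega_0)$. We obtain a query $x(z)$ that depends only on the cell of $\alpha(z)$, and a site $a(z)$ that depends only on the cell of $\beta(z)$. They range over sets of size $O(\theta^{-m})$, and
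$$\bigl|\lambda f(x(z),a(z'))-\langle\alpha(z),\beta(z')\rangle\bigr|=O(\theta).\tag{5.1}$$
Choose $\Phi=n^{O_A(1)}$ larger than all the norms and than $\lambda/\theta$.

Let $\mu$ and $\nu$ be the laws of $x(e)$ and $a(e)$. The input consists of independent sites $a_1,\dots,a_n$ drawn from $\nu$. To draw the query, pick $i$ uniformly, draw $e$ conditioned on $a(e)=a_i$, and take $x=x(e)$.

By (P1) and (5.1), $|f(x,a_i)|=O(\theta/\lambda)$. The point $e$ is independent of the other sites. By Lemma 5.1(A), with probability $1-O(1/n)$ they are all at distance at least $\tau/(2\lambda)$ from $x$. In that case, for large $n$, the site $a_i$ is the only $n^A$-ANN.

### 5.3. The result

*Proof of Theorem 3.2.* Put $c_0=c/30$ and $M=n^{c_0}$. Suppose a scheme has $S\le Mn$, $T\le M$ and $b\le M$.

For a region $B$, define
$$p_B(a)=\Pr[\mathcal G,\ x(e)\in B\mid a(e)=a],\qquad L_B=\{a:p_B(a)\ge M^{-2}\}.$$
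Clearly $M^{-2}\nu(L_B)\le\mu(B)$. By Lemma 5.1(B), also $M^{-2}\nu(L_B)\le K(\mu(B)+\nu(L_B))^{1+c}$. Together these give
$$\nu(L_B)\le4KM^6\mu(B)^{1+c}.\tag{5.2}$$

A binomial variable with mean $\xi$ exceeds $2\xi+y$ with probability at most $2^{-y}$. There are at most $2^M$ regions. So, with probability at least $1-1/n$,
$$\#\{i:a_i\in L_B\}\le2n\,\nu(L_B)+2M\qquad\text{for every region }B.\tag{5.3}$$

Fix an input satisfying (5.3), and consider its tree. Delete the nodes that no query visits, so that the depth is at most $T$. Call a node *large* if its subtree has more than $\sqrt n$ leaves. There are at most $TS/\sqrt n$ large nodes.

Let $Z$ be the set of highest nodes that are not large. Then $|Z|\le3M^2\sqrt n$, and every leaf lies below exactly one node of $Z$. For $z\in Z$, let $B_z$ be its region, and let $I_z$ be the set of indices of the sites stored below it. We have
$$|I_z|\le\sqrt n,\qquad\sum_z|I_z|\le S,\qquad\sum_z\mu(B_z)\le T .$$

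Given the input, the probability that $\mathcal G$ occurs and the query visits a leaf carrying the planted site is at most
$$\frac1n\sum_{z\in Z}\sum_{i\in I_z}p_{B_z}(a_i).$$
Split this sum into three parts.

(A) Terms with $a_i\notin L_{B_z}$ contribute at most $M^{-2}S/n\le1/M$.

(B) There are at most $Tn^{1/4}$ nodes with $\mu(B_z)>n^{-1/4}$. They contribute at most $Mn^{-1/4}$.

(C) By (5.2) and (5.3), the remaining terms contribute at most
$$\frac1n\sum_{z\in Z}\bigl(8KnM^6n^{-c/4}\mu(B_z)+2M\bigr)=O\bigl(M^7n^{-c/4}+M^3n^{-1/2}\bigr).$$

All three parts are $o(1)$. But a correct scheme finds the planted site with probability $1-O(1/n)$, and $\Pr[\mathcal G]$ is a positive constant. This is a contradiction. ∎

*Proof of Corollary 3.3.* Theorem 3.1 gives (A)⇒(B), and (B)⇒(C) is trivial. Theorem 3.2 gives (C)⇒(A).

To decide tameness, run two searches in parallel. The first enumerates the sentences of Step 4 in the proof of Lemma 4.1. One of them is true exactly when the family is wild. The second enumerates candidates $C,(F_j,G_j)$ and tests the conclusion of Lemma 4.1. It succeeds if the family is tame. It cannot succeed for a wild family, since Section 4.2 would then contradict Theorem 3.2. Each test is a first-order sentence over $\mathbb Q$. ∎

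## 6. Applications

### 6.1. Convex distance functions

*Proof of Theorem 3.4.* An $n^A$-ANN for the $\varphi_a$ is an $O(n^{pA})$-ANN for $f$, after replacing $\Phi$ by a suitable power. This gives the wild case.

In the tame case, use the trees of Section 4.2, again with a suitable power of $\Phi$. At a terminal node for radius $t$, let
$$Q=\{x:\|x\|\le\Phi,\ \|g\,u(x)\|\le1\}.$$
This set contains every query that reaches the node. Each site stored there has $|f|\le t/\theta_0$ on $Q$. By convexity, $\varphi_a=O(t^{1/p})$ on the convex hull of $Q$.

Let $J$ be the John ellipsoid of this hull, taken within its affine span. Then $Q\subseteq dJ$, where dilation is about the center of $J$. The polynomial $f(\cdot,a)$ is $O(t)$ on $J$, and hence on $2dJ$. So $\varphi_a=O(t^{1/p})$ on $2dJ$. Being convex and nonnegative, $\varphi_a$ is $O(t^{1/p})$-Lipschitz on $dJ$ in the norm of $J$.

Cover $dJ$ by $O(\varepsilon^{-d})$ grid cells of diameter $\varepsilon$ in this norm. For each cell, store the site of the node that is best at a fixed point of the cell. The answer at the node then has additive error $O(\varepsilon t^{1/p})$.

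Let $a$ be the site minimizing $\varphi_a(x)$. By Lemma 4.2, it shares a terminal node with $x$ for a radius satisfying $t^{1/p}=O(\max(\varphi_a(x),1/\Phi))$. Scaling $\varepsilon$ by a constant completes the proof. ∎

### 6.2. A test for tameness

By Corollary 3.3, any crude scheme certifies tameness.

**Lemma 6.1.** *Let $\mathcal X=\mathbb R^d$, and fix finitely many orthonormal bases. Suppose every nonempty sublevel set $\{x:|f(x,a)|\le t\}$ lies in a box, aligned with one of these bases, on which $|f|=O(t)$. Then the family is tame.*

*Proof.* Consider each power of two $t\in[1/\Phi,\Phi^{O(1)}]$. Clip the box of each site to the range of the queries, and enlarge its sides to at least $\Phi^{-K}$. For a large constant $K$, this increases the maximum of $|f|$ on the box by at most $t$. Cover the box by $2^d$ dyadic boxes of comparable side lengths. Since $f$ has bounded degree, it is still $O(t)$ on these boxes.

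For every radius and every dyadic box used, keep one site. A query lies in $O(\log^d\Phi)$ dyadic boxes per radius. A trie on their names is thus a constant-factor scheme with polylogarithmic overhead. ∎

### 6.3. Radial polynomials

*Proof of Theorem 3.5.* Suppose the infimum is positive. Then $\phi(s)$ is within a constant factor of the nondecreasing function $\sum_i|\phi_i|s^i$. So Lemma 6.1 applies with cubes.

Otherwise, take $\phi^{(l)}\in\mathcal P$ and $s_l>0$ for which the ratio tends to $0$. Normalize $\phi^{(l)}(s_ls)$ so that its coefficients have $\ell_1$-norm one. A subsequence converges to a polynomial $\psi\ne0$ with $\psi(1)=0$. Dilating $\mathbb R^d$, and multiplying all the functions by one constant, is a rescaling. Hence the functions $\psi(\|x-o\|^2)$, for bounded $o$, are uniform limits of rescaled sites.

Restrict $x$ and $o$ to a plane. Let $\omega(y)$ be a rational parametrization of an arc of the unit circle. For $e=(x,y)$, let $\alpha(e)=u(x)$, and let $\beta(e)$ be the coefficient vector of the function centered at $o=x+\omega(y)$. Then (P1) holds.

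The fields $X_1=\partial_y$ and $X_2=\partial_y-\omega'(y)\cdot\nabla_x$ fix $x$ and $o$, respectively, which gives (P2). Since $\omega'$ and $\omega''$ are linearly independent, $X_1$, $X_2$ and their bracket span $\mathbb R^3$. Observation 2.5 gives (P3). So the family is wild. ∎

### 6.4. Ellipses

*Proof of Theorem 3.6.* Suppose the condition holds. Then each ellipse lies in a box, aligned with one of the given directions, that is contained in a constant dilate of the ellipse. So Lemma 6.1 applies.

For the converse, it suffices to obtain the functions $(x_2-\xi x_1-\zeta)^2$, with $(\xi,\zeta)$ in a box, as uniform limits of rescaled sites. These form a curved configuration with the fields of Example 2.4, by Observation 2.5.

Let $\Lambda$ be the set of limit directions of the long axes as $\rho\to\infty$. It is semialgebraic. If it is infinite, it contains an arc, and the required functions already lie in the closure of $V$.

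If $\Lambda$ is finite, the condition fails near one of its directions. After an isometry, this direction is horizontal, and there are forms of slope $s\to0^+$ with $s\rho\to\infty$. By semialgebraicity, such a form exists for every small $s>0$. Up to a scalar, it is
$$(x_2-sx_1)^2+\rho^{-2}(x_1+sx_2)^2 .$$
Take $s=\xi\sigma$ with $\xi\in[1,2]$, and center the form at $(0,\sigma\zeta)$. Substitute $\sigma x_2$ for $x_2$ and divide by $\sigma^2$. As $\sigma\to0$, the result converges to $(x_2-\xi x_1-\zeta)^2$, uniformly for bounded $\zeta$. ∎

## 7. Conclusions

For semialgebraic families of polynomials, curved configurations are the only obstacle to approximating the minimization diagram with near-linear space and polylogarithmic query time. The approximation factor does not affect which side of the boundary a family is on. Several questions remain.

(A) Can $\log\Phi$ be replaced by $\log n$ in Theorem 3.1 for arbitrary real inputs?

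(B) Does Theorem 3.2 extend beyond search trees under a standard hardness assumption? We do not know a reduction from Hopcroft's problem to every wild family.

(C) Which tame families also have an explicit approximate Voronoi diagram of near-linear size? Distances to axis-parallel lines are tame, but a grid of such lines has a diagram of quadratic complexity.

(D) Is there a dichotomy for piecewise polynomial functions? These can encode exact range emptiness, so a new idea seems to be needed.

## A. Generic points in valued fields

We keep the notation of Step 3 in the proof of Lemma 4.1. The following lemma records standard properties of the Gauss valuation.

**Lemma A.1.** *Let $e\in k^D$ be algebraically independent over $k_0$.*

*(A) Every subset of $E^D$ that is semialgebraic over $E_0$ and contains $e$ also contains a nondegenerate box with corners in $k_0$.*

*(B) If $z\in\mathfrak m$ is algebraic over $E_0(e)$, then $|z|\le\theta$ for some $\theta\in E_0\cap\mathfrak m$.*

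*Proof.* Take a nonzero polynomial $p$ over $E_0$, scaled so that its largest coefficient has absolute value $1$. Write $p=\bar p+p'$, where $\bar p\neq0$ has coefficients in $k_0$, and $p'$ has coefficients in $\mathfrak m$. Then $\bar p(e)$ is a nonzero element of $k$. So $p(e)$ is a unit of $O$, and it has the same sign as $\bar p(e)$.

(A) Apply this to the finitely many polynomials that define the set. The points where each $\bar p$ has the same sign as at $e$ form a nonempty open set defined over $k_0$. This open set contains a closed box with corners in $k_0$. On that box, each $|\bar p|$ is at least a positive element of $k_0$, while $p'$ takes values in $\mathfrak m$. Hence each $p$ has the same sign throughout the box as at $e$.

(B) Assume $z\ne0$. Take a nontrivial relation $\sum_ip_i(e)z^i=0$, where the $p_i$ are polynomials over $E_0$. Two of its nonzero terms must have the same valuation. By the first paragraph, each nonzero $p_i(e)$ is a unit times an element of $E_0$. So the same is true of a positive power of $|z|$. Taking a root, $|z|$ is a unit times some positive $z_0\in E_0\cap\mathfrak m$. Take $\theta=\sqrt{z_0}$. ∎
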